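\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wid}{\mathsf{wd}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\begin{document}

\title{Ends, distortion and property (T) in co-context-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group is \emph{co-context-free} if the words that represent its nontrivial elements form a context-free language. We prove that for every element $a$ of infinite order in such a group there is a Schreier graph in which the positive and the negative powers of $a$ run into different ends. It follows that finitely generated abelian subgroups of co-context-free groups are undistorted and that torsion-free abelian subgroups are free. In particular, $\Q$ embeds in no co-context-free group. We also prove that no infinite co-context-free group has Kazhdan's property~(T). Restrictions of this kind were known for subgroups of Thompson's group $V$, where they come from the action on the Cantor set. Our proofs use only the grammar.
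\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Muller and Schupp \cite{MS83}, completed by Dunwoody \cite{Dun85}, a finitely generated group has a context-free word problem exactly if it is virtually free. The proof begins by turning a grammar into geometry: an infinite group with a context-free word problem has more than one end. Holt, Rees, R\"over and Thomas \cite{HRRT05} proposed to study the complementary language. The \emph{co-word problem} of a finitely generated group consists of the words over the generators that do not represent the identity, and the group is \emph{co-context-free} if this language is context-free.

The following results describe what has been learned about these groups.
\begin{itemize}
\item The class is closed under finitely generated subgroups, finite extensions, finite direct products, and restricted wreath products with a virtually free top group \cite{HRRT05}.
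\item A polycyclic group is co-context-free only if it is virtually abelian, and $\mathsf{BS}(m,n)$ is not co-context-free for $|m|\neq|n|$ \cite{HRRT05}. Both proofs rest on Parikh's theorem. The same theorem shows that knapsack equations $g_1^{x_1}\cdots g_k^{x_k}=g$ over a co-context-free group have semilinear solution sets \cite{KLZ16,FLZ22}. The orders of torsion elements are studied in \cite{BBIP26}.
\item Thompson's group $V$ is co-context-free \cite{LS07}. Lehnert's conjecture, in the form given in \cite{BMN16}, states that every co-context-free group embeds in $V$.
\item Much more is known about subgroups of $V$. Torsion-free abelian subgroups are free \cite{Hig74}, and cyclic subgroups are undistorted \cite{BBG13,BCR14}. Farley \cite{Far03} showed that $V$ acts properly on a Hilbert space, so no infinite subgroup of $V$ has property~(T).
\item Recently, the finitely generated subgroups of $V$ were characterized by means of context-free Schreier graphs \cite{BDPR26}; see also \cite{Jas26,HSZ26}.
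\end{itemize}

In this paper we ask whether the restrictions in the fourth point are already forced by the grammar. Can an infinite co-context-free group have property~(T)? Can it contain a distorted cyclic subgroup, or a copy of $\Q$? Lehnert's conjecture predicts negative answers, but to our knowledge none of the three questions had been decided. Semilinearity alone cannot decide the first one. Knapsack equations over hyperbolic groups have semilinear solution sets \cite{Loh20}, and some infinite hyperbolic groups have property~(T).

Our main result is a counterpart of the first step of Muller and Schupp, with Schreier graphs in place of the Cayley graph. If $G$ is co-context-free and $a\in G$ has infinite order, then $G$ has a subgroup $H$ such that the cosets $Ha^n$ and $Ha^{-n}$ converge to different ends of the Schreier graph of $H$ (Theorem~\ref{thm-ends}). With it we answer all three questions. In every co-context-free group,
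\begin{itemize}
\item finitely generated abelian subgroups are undistorted (Theorem~\ref{thm-abelian}),
\item torsion-free abelian subgroups are free (Theorem~\ref{thm-abelian}), and
\item subgroups with property~(T) are finite (Theorem~\ref{thm-T}).
\end{itemize}
For example, cocompact lattices in $\mathsf{SL}_n(\R)$ for $n\geq 3$ are not co-context-free, and neither is the automorphism group of Thompson's group $F$.

The method has a parallel in the work of Figelius, Lohrey and Zetzsche \cite{FLZ22} on knapsack equations. In a free product, they cut a trivial product of $m$ reduced words into $\mathcal{O}(m)$ pieces, which cancel in pairs or are multiplied inside a free factor. Thus the size of the cancellation pattern does not depend on the lengths of the words. When two powers cancel against each other, a finite automaton shows that the possible exponents are periodic. We take two analogous steps for products of powers in an arbitrary co-context-free group, with a parse tree in the role of the cancellation pattern (Lemmas~\ref{lem-test} and~\ref{lem-matched}). Two matched positions now need not carry the same group element. Each of them only determines the other up to finitely many cosets of a subgroup, and this subgroup has to be extracted from the grammar. Reading a parse tree as a triangulation of a path is due to \cite{MS83}, and the use of non-crossing matchings between powers goes back to Ginsburg and Spanier \cite{GS64}.

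\section{Words, walks and grammars}\label{sec-prelim}

Throughout, $G$ is a nontrivial co-context-free group and $\Sigma\subseteq G$ is a finite generating set that is closed under inverses. Being co-context-free does not depend on the choice of $\Sigma$ \cite{HRRT05}. A word $w\in\Sigma^*$ has length $|w|$ and represents the element $\overline{w}\in G$. The word length of $g\in G$ is $\|g\|$.

A \emph{walk} is a pair $(x,w)$ with $x\in G$ and $w=b_1\cdots b_n\in\Sigma^*$. Its \emph{positions} are $0,\ldots,n$, and position $i$ \emph{carries} the element $x\,\overline{b_1\cdots b_i}$. Every interval $[i,j]$ of positions defines a \emph{subwalk}. The walk is \emph{closed} if $n\geq1$ and $\overline{w}=1$. A closed walk $\tau=(x,w)$ has length $|\tau|=|w|$ and carries at most $|\tau|$ different elements. Its power $\tau^m=(x,w^m)$ consists of $m$ \emph{copies} of $\tau$.

We fix a grammar in Chomsky normal form for the co-word problem. Let $N$ be its set of nonterminals and $S$ its start symbol. For $A\in N$ let $L_A$ be the language derived from $A$, and let
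\[ X_A=\{\overline{w}\mid w\in L_A\}\subseteq G .\]
Thus $1\notin X_S$. We may assume that no $L_A$ is empty. After adding nonterminals, we may also assume that for every $b\in\Sigma$ some $L_A$ equals $\{b\}$.

A \emph{parse tree} of a walk $(x,w)$ is a derivation tree of $w$ from some nonterminal. We identify a node with the interval $[i,j]$ of positions that it spans, and we say that it \emph{joins} $i$ and $j$. The leaves are the intervals $[i,i+1]$, and every node is labelled by a nonterminal. Nodes do not \emph{cross}: there are no nodes $[i,j]$ and $[i',j']$ with $i<i'<j<j'$.

\begin{defi}
The \emph{residue} of a node $[i,j]$ with label $A$ is the set $xX_Ay^{-1}$, where $x$ and $y$ are the elements carried by $i$ and $j$.
\end{defi}

Every residue contains $1$. If a node has residue $R$ and its left and right children have residues $R_1$ and $R_2$, then
\begin{equation}\label{eq-product}
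R_1R_2\subseteq R,
\end{equation}
because $X_BX_C\subseteq X_A$ for every production $A\to BC$. In particular, the residue of a node contains the residues of all its descendants.

Let $M$ be a submonoid of $G$ and let $M^\times=M\cap M^{-1}$ be its group of units. By an \emph{$M$-coset} we mean a set $M^\times x$ with $x\in G$. A node is \emph{$M$-valid} if its residue is contained in $M$. A parse tree is $M$-valid if its root, and hence each of its nodes, is $M$-valid. Two elements $x,y\in G$ are \emph{$M$-linked} if for some $A\in N$ we have
\[ 1\in xX_Ay^{-1}\subseteq M \quad\text{or}\quad 1\in yX_Ax^{-1}\subseteq M. \]
So the endpoints of an $M$-valid node carry $M$-linked elements.

\begin{lemma}\label{lem-degree}
For every $x\in G$, the elements that are $M$-linked to $x$ lie in at most $2|N|$ different $M$-cosets.
\end{lemma}

\begin{proof}
Suppose that $y$ and $y'$ both satisfy the first condition with the same $A$. Then $x^{-1}y\in X_A$, so $yy'^{-1}\in xX_Ay'^{-1}\subseteq M$. By symmetry $y'y^{-1}\in M$, and hence $M^\times y=M^\times y'$. If both satisfy the second condition, then $y^{-1}x\in X_A$ gives $y'y^{-1}\in y'X_Ax^{-1}\subseteq M$, and we conclude in the same way.
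\end{proof}

A \emph{forest} of a walk is a factorization into subwalks together with a parse tree for each of them. The endpoints of these subwalks are the \emph{break points}. The forest is $M$-valid if all its trees are. Given a forest and an interval $J$ with at least two positions, the maximal nodes contained in $J$ tile $J$. Their endpoints are the \emph{cuts} of $J$.

\begin{lemma}\label{lem-cut}
A cut in the interior of $J$ is a break point or is joined to a position outside of $J$.
\end{lemma}

\begin{proof}
If the position $i$ is not a break point, then some node $[i',i'']$ has the children $[i',i]$ and $[i,i'']$. If $i'$ and $i''$ both lie in $J$, then $i$ is an interior position of a node contained in $J$. In that case $i$ is not a cut.
\end{proof}

\section{Commensurated sets}

The material in this section is standard; see \cite{Cor13}. Let $G$ act from the right on a set $\Omega$. A subset $Y\subseteq\Omega$ is \emph{commensurated} if
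\[ \ell_Y(g)=|Y\mathbin{\triangle}Yg| \]
is finite for all $g\in G$. The function $\ell_Y$ is subadditive. Hence it suffices to check finiteness on $\Sigma$, and then $\ell_Y(g)\leq\mathcal{O}(\|g\|)$. If $\Omega=H\backslash G$ for a subgroup $H$, then $Y$ is commensurated exactly if only finitely many edges of the Schreier graph of $H$ leave $Y$.

For $g\in G$, an orbit $\omega\langle g\rangle$ is \emph{entering} if $\omega g^n\in Y$ and $\omega g^{-n}\notin Y$ for all large $n$. It is \emph{leaving} if it is entering for $g^{-1}$. Let $\nu_Y(g)$ be the number of $\langle g\rangle$-orbits that are entering or leaving.

\begin{lemma}\label{lem-translation}
If $Y$ is commensurated, then $\nu_Y(g)=\lim_{n\to\infty}\ell_Y(g^n)/n$. In particular, $\nu_Y(g)\leq\ell_Y(g)$ and $\nu_Y(g^n)=|n|\,\nu_Y(g)$. If $g$ and $h$ commute, then $\nu_Y(gh)\leq\nu_Y(g)+\nu_Y(h)$.
\end{lemma}

\begin{proof}
Since $\ell_Y(g)$ is finite, only finitely many $\langle g\rangle$-orbits meet both $Y$ and its complement, and each of them changes sides finitely often. An entering or leaving orbit contributes $n+\mathcal{O}(1)$ to $\ell_Y(g^n)$. Each of the others contributes $\mathcal{O}(1)$. The remaining claims follow from the limit formula and subadditivity.
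\end{proof}

\section{Part 1: Matching patterns in parse trees}

In this section we show that a nontrivial element can be excluded from a submonoid for which one of several prescribed closed walks is almost valid. We first say what ``almost'' means.

\subsection{The width of a closed walk}

\begin{defi}
Let $M$ be a submonoid of $G$ and let $\tau$ be a closed walk. The \emph{width} $\wid_M(\tau)$ is the least number $s$ with the following property: some subwalk of a power of $\tau$ contains a copy of $\tau$ and has an $M$-valid forest whose break points carry elements from at most $s$ different $M$-cosets.
\end{defi}

Every walk of length one has a parse tree with residue $\{1\}$. Hence $\wid_M(\tau)\leq|\tau|$.

\subsection{Test words}

For a sequence $\tau_1,\ldots,\tau_K$ of closed walks we define
\begin{equation}\label{eq-s}
s_j=2+3|N|\,\bigl(1+|\tau_1|+\cdots+|\tau_{j-1}|\bigr)\qquad(1\leq j\leq K).
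\end{equation}
It is important that $s_j$ depends only on the walks before $\tau_j$. Write $\tau_j=(\overline{v_j},u_j)$ with words $u_j,v_j$. The \emph{test word} of the sequence is
\[ q=(v_1u_1^{m_1}v_1^{-1})\cdots(v_Ku_K^{m_K}v_K^{-1}), \]
where the exponents are defined for $j=K,\ldots,1$ by
\[ m_j=8\Bigl(1+2\sum_{i=1}^K|v_i|+\sum_{i>j}m_i|u_i|\Bigr). \]
We have $\overline{q}=1$. The factor $u_j^{m_j}$ is called \emph{block $j$}. A position \emph{belongs to} a factor of a word if the letter that follows it lies in this factor.

The purpose of the exponents is that different blocks cannot be matched to any great extent. Seen from block $j$, the earlier blocks carry few elements and the later blocks have few positions.

\begin{lemma}\label{lem-test}
Consider a parse tree of a walk and $T\geq1$ disjoint occurrences of $q$ in this walk, each starting at a position that carries $1$. Suppose that a submonoid $M_Q$ is given for each of these occurrences $Q$, and that the following hold:
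\begin{enumerate}[(i)]
\item Every node whose letters all lie in $Q$ is $M_Q$-valid.
\item For every $h\in G$, the positions that belong to $Q$ and are joined to a position carrying $h$ carry elements from at most $3|N|$ different $M_Q$-cosets.
\item At most $T$ positions belong to none of the occurrences and are joined to a position that belongs to one.
\end{enumerate}
Then there is an occurrence $Q$ such that $\wid_{M_Q}(\tau_j)\leq s_j$ for all but at most seven indices $j$.
\end{lemma}

\begin{proof}
\emph{Step 1: The matching pattern.}
Form a simple graph whose vertices are the $T$ occurrences and the positions from (iii). Two vertices are adjacent if a node joins a position of one to a position of the other. The vertices are disjoint intervals and nodes do not cross, so the graph is outerplanar. It has at most $2T$ vertices and therefore fewer than $4T$ edges. Hence some occurrence $Q$ has at most seven neighbours.

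\medskip\noindent
\emph{Step 2: Discarding seven indices.}
Let $Q'$ be another occurrence and let $j\neq j'$. A node from block $j$ of $Q$ to block $j$ of $Q'$ would cross a node from block $j'$ of $Q$ to block $j'$ of $Q'$. So there are at most seven indices $j$ for which block $j$ of $Q$ is joined to block $j$ of another occurrence. We fix any other index $j$.

\medskip\noindent
\emph{Step 3: Choosing a copy of $\tau_j$.}
Let $F$ be the set of positions of $Q$ and its neighbours that belong to no block with index at most $j$. By the definition of $m_j$ we have $|F|\leq m_j$. Consider the pairs formed by a copy of $\tau_j$ in block $j$ of $Q$ and a position in $F$ that is joined to a position belonging to this copy. Arrange all positions on a circle. The copies lie on one arc, the set $F$ lies on the complementary arc, and nodes do not cross. Hence the pairs form a monotone chain, and there are at most $m_j+|F|-1<2m_j$ of them. We can therefore fix a copy that is joined to at most one position in $F$.

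\medskip\noindent
\emph{Step 4: Counting cosets.}
Let $J$ be the interval spanned by block $j$ of $Q$. Take the last cut of $J$ at or before the beginning of our copy and the first cut at or after its end. By (i), the maximal nodes of $J$ between these two cuts form an $M_Q$-valid forest. Each further break point of this forest lies in the interior of our copy. By Lemma~\ref{lem-cut}, applied to the given parse tree, it is joined to a position outside of $J$. By Step~2, this position lies in $F$ or belongs to a block with index less than $j$. By Step~3, all these positions together carry at most $1+|\tau_1|+\cdots+|\tau_{j-1}|$ elements. Now (ii) yields $\wid_{M_Q}(\tau_j)\leq s_j$.
\end{proof}

\subsection{Submonoids that avoid a given element}

The next statement is the only place where we use that the grammar generates the co-word problem.

\begin{proposition}\label{prop-avoid}
Let $g\in G\setminus\{1\}$, let $\tau_1,\ldots,\tau_8$ be closed walks, and define $s_j$ by \eqref{eq-s}. Then there are a submonoid $M$ and an index $j$ such that $g^{-1}\notin M$ and $\wid_M(\tau_j)\leq s_j$.
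\end{proposition}

\begin{proof}
Let $q$ be the test word and let $w$ be a word with $\overline{w}=g$. For every $n$, the walk $(1,q^nw)$ has a parse tree whose root is labelled by $S$. The residue $X_Sg^{-1}$ of the root does not contain $g^{-1}$. Hence no residue in the tree contains $g^{-1}$.

\medskip\noindent
\emph{Step 1: A long segment with constant residue.}
The walk carries at most $|q|+|w|$ elements. So the tree has at most $\kappa=|N|(|q|+|w|)^2$ different residues, whatever $n$ is. Descend from the root to a leaf, always passing to a child of maximal length. Each step at most halves the length. Residues decrease along this branch, so it splits into at most $\kappa$ segments of constant residue. If the length dropped by less than $L$ within each segment, the root would have length at most $2^\kappa(L+1)$.

Thus, for any given $L$ and large $n$, there is a segment that leads from a node $[i_0,j_0]$ down to a node $[i_1,j_1]$, has constant residue $R$, and satisfies
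\[ (i_1-i_0)+(j_0-j_1)\geq L .\]

\medskip\noindent
\emph{Step 2: Two submonoids.}
Let
\[ M_1=\{h\in G\mid hR\subseteq R\},\qquad M_2=\{h\in G\mid Rh\subseteq R\}. \]
Both submonoids are contained in $R$, since $1\in R$. So neither contains $g^{-1}$. By \eqref{eq-product}, the subtrees that branch off to the left of the segment are $M_1$-valid, and those that branch off to the right are $M_2$-valid. A node with an endpoint strictly between $i_0$ and $i_1$ lies on the segment or in one of the left subtrees. The symmetric statement holds between $j_1$ and $j_0$.

\medskip\noindent
\emph{Step 3: Applying Lemma~\ref{lem-test}.}
Take the copies $Q$ of $q$ that lie strictly between $i_0$ and $i_1$, with $M_Q=M_1$, and those that lie strictly between $j_1$ and $j_0$, with $M_Q=M_2$. Let $T$ be their number. Condition (i) follows from Step~2.

For (ii), fix $h$ and a copy $Q$ on the left. By Lemma~\ref{lem-degree}, the nodes in the left subtrees account for at most $2|N|$ cosets. Consider two nodes of the segment with the same label $A$ whose right endpoints carry $h$. If their left endpoints carry $x$ and $x'$, then $xX_Ah^{-1}=R=x'X_Ah^{-1}$. Hence $x'x^{-1}R=R$, that is, $x'x^{-1}\in M_1^\times$. So the segment accounts for at most $|N|$ further cosets. For a copy on the right we argue in the same way: $hX_Ay^{-1}=R=hX_Ay'^{-1}$ implies $Ryy'^{-1}=R$, and hence $yy'^{-1}\in M_2^\times$.

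The positions in (iii) lie in $[i_0,i_1]\cup[j_1,j_0]$ and belong to none of the chosen copies. Their number is bounded in terms of $|q|$ and $|w|$, whereas $T$ tends to infinity with $L$. So (iii) holds for large $L$, and Lemma~\ref{lem-test} gives the claim.
\end{proof}

\section{Part 2: Elements of infinite order}

We now fix an element $a\in G$ of infinite order. We may assume that $a\in\Sigma$. The submonoid in Proposition~\ref{prop-avoid} is chosen after the closed walks. Our first aim is to reverse this order and to find one submonoid that works for all closed walks.

\subsection{Matched powers}

\begin{lemma}\label{lem-axis}
There is an integer $c\geq1$ with the following property. Let $M$ be a submonoid such that $a^k\notin M^\times$ for $1\leq k\leq c$. If $a^i$ and $a^j$ are $M$-linked, then $|i-j|\leq c$.
\end{lemma}

\begin{proof}
For $A\in N$ let $I_A=\{e\in\Z\mid a^e\in X_A\}$. Let $k_A\Z$, with $k_A\geq0$, be the group generated by the differences of elements of $I_A$. We choose $c$ larger than all $k_A$, and larger than $|\min I_A|$ and $|\max I_A|$ whenever these exist.

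Suppose that $1\in a^iX_Aa^{-j}\subseteq M$ and put $e=j-i$. Then $e\in I_A$, and $a^{f-e}\in M$ for all $f\in I_A$. If $|e|>c$, then the numbers $f-e$ take both signs. So the submonoid of $\Z$ that they generate is a nontrivial group, namely $k_A\Z$. This gives $a^{k_A}\in M^\times$ with $1\leq k_A\leq c$, a contradiction.
\end{proof}

We fix this number $c$. It will be used as follows.

\begin{remark}\label{rem-cuts}
Let $M$ be as in Lemma~\ref{lem-axis}. Consider an $M$-valid forest and an interval $J$ that defines a subwalk of the form $(a^i,a^n)$ with $i,n\in\Z$. All nodes contained in $J$ have length at most $c$. Hence any $c$ consecutive positions of $J$ include a cut of $J$.
\end{remark}

For $A\in N$ and $|e|\leq c$ let $Z_{A,e}$ be the submonoid generated by $X_Aa^{-e}$. We call $Z=Z_{A,e}$ \emph{periodic} if
\[ Z^\times\cap\langle a\rangle=\{1\}\quad\text{and}\quad a^pZa^{-p}\subseteq Z\ \text{ for some integer } p\neq0 . \]
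For each periodic $Z$ we fix such a $p$ and form the ascending union
\[ \widehat{Z}=\bigcup_{n\geq0}a^{-np}Za^{np}. \]
This submonoid is invariant under conjugation by $a^p$. Let $\cM$ be the set of all conjugates $a^i\widehat{Z}a^{-i}$ with $Z$ periodic and $i\in\Z$. Then $\cM$ is \emph{finite}, and $M^\times\cap\langle a\rangle=\{1\}$ for every $M\in\cM$.

\begin{lemma}\label{lem-matched}
For every non-empty word $\sigma$ with $\overline{\sigma}=1$ there are $M\in\cM$ and $k,k'\in\Z$ such that the walk $(a^{-k},a^k\sigma a^{k'})$ has an $M$-valid parse tree.
\end{lemma}

\begin{proof}
\emph{Step 1: Choosing closed walks.}
Choose $c'\geq c$ such that every $Z_{A,e}^\times$ that meets $\langle a\rangle$ nontrivially contains some $a^k$ with $1\leq k\leq c'$. Put $r=|N|(2c+1)$ and $\lambda=c(2r+1)$. For $j=1,\ldots,8$ in turn we define
\[ \tau_j=(1,\;a^{n_j}\sigma\,a^{-n_j}\sigma), \]
where $c'\leq n_1\leq\cdots\leq n_8$ and $n_j>(\lambda+1)(s_j+4|N||\sigma|+1)$. We apply Proposition~\ref{prop-avoid} with $g=a^{n_8!}$. It yields a submonoid $M_0$ with $g^{-1}\notin M_0$ and an index $j$ with $\wid_{M_0}(\tau_j)\leq s_j$. By the choice of $g$,
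\begin{equation}\label{eq-aperiodic}
a^k\notin M_0^\times\quad\text{for }1\leq k\leq n_8 .
\end{equation}
Fix a subwalk of a power of $\tau_j$ and a forest that witness the bound on the width. The intervals of this subwalk that are spanned by the factors $a^{n_j}$ and $a^{-n_j}$ are called \emph{runs}. The first and the last run may be incomplete, but there is a complete run.

\medskip\noindent
\emph{Step 2: Every complete run is matched with other runs.}
Call $a^i$, for $0<i<n_j$, \emph{special} if it is carried by a break point or is $M_0$-linked to an element carried by an occurrence of $\sigma$. The occurrences of $\sigma$ carry at most $2|\sigma|$ elements. By \eqref{eq-aperiodic}, the elements $a^i$ lie in different $M_0$-cosets. So by Lemma~\ref{lem-degree} at most $s_j+4|N||\sigma|$ of them are special, and there are $\lambda$ consecutive ones that are not.

By Remark~\ref{rem-cuts}, each complete run has at least $2r+1$ interior cuts that carry non-special elements. By Lemma~\ref{lem-cut}, each of these cuts is joined to a position outside of the run. This position does not lie on an occurrence of $\sigma$, so it lies on another run.

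\medskip\noindent
\emph{Step 3: An innermost run.}
Suppose that some node joins two runs that are neither equal nor consecutive. Take a shortest such node and a complete run strictly between its endpoints. A node with an endpoint on this run is shorter, so it can join the run only to the preceding or the following one. If there is no such node, then every complete run has this property. In both cases, Step~2 gives more than $r$ different nodes that join the same two consecutive runs. They all contain the occurrence of $\sigma$ between these runs, so they are nested.

\medskip\noindent
{\em Step 4: Periodicity.}
Each of these nodes spans a word $a^k\sigma a^{k'}$. By Lemma~\ref{lem-axis}, the number $e=k+k'$ satisfies $|e|\leq c$. Hence two of the nodes have the same label $A$ and the same $e$. Let the left endpoints of the outer and the inner one carry $a^i$ and $a^{i+p}$. We have $p\neq0$, since otherwise the two nodes would coincide. Comparing residues gives
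\[ a^{i+p}(X_Aa^{-e})a^{-i-p}\subseteq a^i(X_Aa^{-e})a^{-i}\subseteq M_0 . \]
For $Z=Z_{A,e}$ we obtain $a^pZa^{-p}\subseteq Z$ and $a^iZa^{-i}\subseteq M_0$. The second inclusion, \eqref{eq-aperiodic} and the choice of $c'$ show that $Z^\times\cap\langle a\rangle=\{1\}$. So $Z$ is periodic.

Let $a^k\sigma a^{k'}$ be the word spanned by one of the two nodes. The subtree of this node is also a parse tree of the walk $(a^{-k},a^k\sigma a^{k'})$. For this walk, the residue of the root is $a^{-k}(X_Aa^{-e})a^k$. It is contained in $M=a^{-k}\widehat{Z}a^k\in\cM$.
\end{proof}

\subsection{A submonoid of bounded width}

\begin{proposition}\label{prop-bounded}
There are a submonoid $M$ and a number $s$ such that $M^\times\cap\langle a\rangle=\{1\}$ and $\wid_M(\tau)\leq s$ for every closed walk $\tau$.
\end{proposition}

\begin{proof}
The set $\cM$ is finite, and it is non-empty by Lemma~\ref{lem-matched}. Assume that $\wid_M$ is unbounded for every $M\in\cM$. With $K=8|\cM|$, we can then choose closed walks $\tau_1,\ldots,\tau_K$ one after the other such that each $M\in\cM$ satisfies $\wid_M(\tau_j)>s_j$ for eight indices $j$. Let $q$ be their test word and let $T=4|N||q|$. By Lemma~\ref{lem-matched}, some walk $(a^{-k},a^kq^Ta^{k'})$ has an $M$-valid parse tree with $M\in\cM$.

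We apply Lemma~\ref{lem-test} to the $T$ copies of $q$, with $M_Q=M$ for all of them. Condition (i) is clear, and (ii) follows from Lemma~\ref{lem-degree}. A position as in (iii) carries a power of $a$ that is $M$-linked to one of at most $|q|$ elements. Every $M$-coset contains at most one power of $a$, so there are at most $2|N||q|$ such powers. Each is carried by at most two positions outside of the copies. This proves (iii). Hence $\wid_M(\tau_j)>s_j$ holds for at most seven indices, a contradiction.
\end{proof}

\subsection{Positive and negative powers run into different ends}

We can now prove our main result.

\begin{theorem}\label{thm-ends}
Let $G$ be co-context-free and let $a\in G$ have infinite order. Then there are a subgroup $H\leq G$ and a commensurated set $Y\subseteq H\backslash G$ such that $Ha^i\in Y$ and $Ha^{-i}\notin Y$ for all large $i$. In particular, $\nu_Y(a)\geq1$.
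\end{theorem}

\begin{proof}
Take $M$ and $s$ from Proposition~\ref{prop-bounded}.

\medskip\noindent
\emph{Step 1: The separating set.}
Let $E=\{a^i\mid 0\leq i<(3c+1)(s+1)\}$. Let $D$ be the union of all $M$-cosets that contain an element of $E$ or an element that is $M$-linked to an element of $E$. By Lemma~\ref{lem-degree}, these are finitely many cosets. Each contains at most one power of $a$. So we can fix $n$ such that $a^i\notin D$ whenever $|i|\geq n$.

\medskip\noindent
\emph{Step 2: Every walk from $a^n$ to $a^{-n}$ meets $D$.}
Assume that the walk $(a^n,w)$ ends in $a^{-n}$ and carries no element of $D$. Then $\tau=(a^{-n},a^{2n}w)$ is a closed walk. Fix a subwalk of a power of $\tau$ and a forest that witness $\wid_M(\tau)\leq s$. The intervals of this subwalk that are spanned by the factors $a^{2n}$ are again called runs, and the first and the last run may be incomplete.

At most $s$ elements of $E$ are carried by break points. So $E$ contains $3c$ consecutive powers of $a$ that are not. Let $E_1$ consist of the first $c$ of them and $E_2$ of the last $c$. A \emph{traversal} of $E_1$ or $E_2$ is a set of $c$ consecutive interior positions of a run that carry this set. Call a node \emph{long} if it joins two different runs and one of its endpoints carries an element of $E_1\cup E_2$.

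Every traversal contains an endpoint of a long node. Indeed, by Remark~\ref{rem-cuts} it contains a cut of its run. This cut is not a break point, so by Lemma~\ref{lem-cut} it is joined to a position outside of the run. That position carries an element of $D$ and therefore lies on another run.

The subwalk contains a copy of $\tau$, so long nodes exist. Take a shortest one. If one of its endpoints carries an element of $E_1$, then by Lemma~\ref{lem-axis} the exponents at both endpoints are smaller than all exponents in $E_2$. The node then contains, strictly between its endpoints, a traversal of $E_2$ on the first of its two runs. If one of its endpoints carries an element of $E_2$, then it contains in the same way a traversal of $E_1$ on the second run. In both cases we obtain a shorter long node, a contradiction.

\medskip\noindent
\emph{Step 3: Passing to a Schreier graph.}
Remove $D$ from the Cayley graph of $G$, and let $C$ be the connected component of $a^n$. For all $i\geq n$ we have $a^i\in C$ and, by Step~2, $a^{-i}\notin C$. Left multiplication by $M^\times$ preserves $D$ and hence permutes the components. We define
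\[ H=\{h\in M^\times\mid hC=C\},\qquad Y=\{Hx\mid x\in C\}. \]
Then $Hx\in Y$ if and only if $x\in C$. So $Ha^i\in Y$ and $Ha^{-i}\notin Y$ for $i\geq n$.

It remains to show that $Y$ is commensurated. Let $b\in\Sigma$. If $x\in C$ and $xb\notin C$, then $x\in Db^{-1}$, which is a finite union of $M$-cosets. If $x,x'\in C$ lie in the same $M$-coset, then $x'x^{-1}$ maps $C$ to a component that meets $C$, and hence $Hx=Hx'$. So $Yb\setminus Y$ is finite. The same argument for $b^{-1}$ shows that $Y\setminus Yb$ is finite.
\end{proof}

\begin{remark}
By Sageev's construction \cite{Sag95,Cor13}, the theorem implies that $G$ acts on a CAT(0) cube complex in which the powers of $a$ move a vertex at linear speed. The complex depends on $a$ and may have infinite dimension. We do not need this formulation.
\end{remark}

\subsection{Abelian subgroups and centralizers}

A finitely generated subgroup is \emph{undistorted} if its own word length is bounded by a constant multiple of the word length in $G$. The passage from commensurated sets to statements of the following kind is well known; compare \cite{Hag23,Cor13}.

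\begin{theorem}\label{thm-abelian}
Let $G$ be co-context-free.
\begin{enumerate}[(a)]
\item Every finitely generated abelian subgroup of $G$ is undistorted.
\item Every torsion-free abelian subgroup of $G$ is free abelian.
\item If $a\in G$ has infinite order, then the centralizer of $a$ has a homomorphism to $\Z$ that does not vanish on $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B\leq G$ be torsion-free abelian of finite rank $r$. Consider finite sums $\nu$ of functions $\nu_Y$. By Lemma~\ref{lem-translation}, the zero set of $\nu$ in $B$ is a subgroup that is closed under taking roots in $B$. If it contains some $a\neq1$, we add the function $\nu_Y$ given by Theorem~\ref{thm-ends} for $a$. This lowers the rank of the zero set. After at most $r$ steps we have
\[ 1\leq\nu(g)\leq\mathcal{O}(\|g\|)\quad\text{for all }g\in B\setminus\{1\}. \]
By Lemma~\ref{lem-translation}, $\nu$ extends to a seminorm on $B\otimes\Q$, and by continuity to a seminorm on $B\otimes\R=\R^r$. If it vanished on a line, then Dirichlet's approximation theorem would give nontrivial elements of $B$ arbitrarily close to this line, and their seminorm would be less than $1$. So $\nu$ is a norm and $B$ is discrete in $\R^r$. It follows that $B\cong\Z^r$ and that the word length in $B$ is bounded by a constant multiple of $\nu$. Hence $B$ is undistorted.

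A finitely generated abelian group has a torsion-free subgroup of finite index, so we obtain (a). Statement (b) follows from Pontryagin's criterion \cite[Theorem~19.1]{Fuc70}: a countable torsion-free abelian group is free if all its subgroups of finite rank are free.

For (c), take $Y$ from Theorem~\ref{thm-ends} and let $O$ be the union of the entering $\langle a\rangle$-orbits. An element $h$ that commutes with $a$ permutes these orbits, since $Y\mathbin{\triangle}Yh$ is finite. So the centralizer commensurates $Y'=Y\cap O$, and
\[ h\mapsto|Y'\setminus Y'h|-|Y'h\setminus Y'| \]
is a homomorphism on it. Its value at $a$ is the number of entering orbits, which is positive.
\end{proof}

\begin{remark}
By (b), neither $\Q$ nor $\Z[1/n]$ for $n\geq2$ embeds in a co-context-free group. Belk, Hyde and Matucci \cite{BHM22} embedded $\Q$ in the lift $\overline{T}$ of Thompson's group $T$ to the real line and in the automorphism group of Thompson's group $F$. So these two groups are not co-context-free, although $T$ and $F$ are.
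\end{remark}

\section{Part 3: Property (T)}

We use two standard facts about a group with property~(T) and finite generating set $\Sigma$; see \cite{BHV08}.
\begin{itemize}
\item Every affine isometric action on a real Hilbert space has bounded orbits.
\item There is $0<\varepsilon\leq1$ with the following property. If $\pi$ is a unitary representation and the vector $f$ is orthogonal to all invariant vectors, then $\|\pi(b)f-f\|\geq\varepsilon\|f\|$ for some $b\in\Sigma$.
\end{itemize}
The first fact and Theorem~\ref{thm-ends} will exclude elements of infinite order. Since there are infinite torsion groups with property~(T), we need a second argument. It is based on counting words. In this section $k=|\Sigma|$.

\begin{lemma}\label{lem-gap}
If $G$ has property~(T), then there is $0<\rho<1$ with the following property. Let $U\leq G$ and let $F\subseteq U\backslash G$ be a finite set with $2|F|\leq[G:U]$. For any two cosets in $F$, at most $(\rho k)^n$ words of length $n$ label a path from the first to the second that stays in $F$.
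\end{lemma}

\begin{proof}
Let $\pi$ be the representation on $\ell^2(U\backslash G)$ and let $P=\frac1k\sum_{b\in\Sigma}\pi(b)$. The invariant vectors are constant functions. If $f$ is supported in $F$, then by the Cauchy--Schwarz inequality its component orthogonal to them has squared norm at least $\|f\|^2/2$. Hence
\[ \|f\|^2-\langle Pf,f\rangle=\frac1{2k}\sum_{b\in\Sigma}\|\pi(b)f-f\|^2\geq\frac{\varepsilon^2}{4k}\|f\|^2 . \]
So the $F\times F$ submatrix of $P$ has largest eigenvalue at most $\rho=1-\varepsilon^2/(4k)$. This matrix is symmetric with non-negative entries, so its norm is at most $\rho$. The numbers of paths are the entries of its $n$-th power, multiplied by $k^n$.
\end{proof}

\begin{theorem}\label{thm-T}
Every subgroup with property~(T) of a co-context-free group is finite.
\end{theorem}

\begin{proof}
Groups with property~(T) are finitely generated \cite{BHV08}, and finitely generated subgroups of co-context-free groups are co-context-free. So assume that $G$ itself is infinite and has property~(T).

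\medskip\noindent
\emph{Step 1: $G$ is a torsion group.}
Let $Y\subseteq\Omega$ be commensurated. Then $G$ acts isometrically on the affine Hilbert space $\mathbf{1}_Y+\ell^2(\Omega)$, and $g$ moves the point $\mathbf{1}_Y$ by $\sqrt{\ell_Y(g)}$. Hence $\ell_Y$ is bounded and $\nu_Y=0$. By Theorem~\ref{thm-ends}, every element of $G$ has finite order. In particular, every submonoid of $G$ is a subgroup.

\medskip\noindent
\emph{Step 2: Thin nonterminals.}
For $A\in N$ let $U_A$ be the subgroup generated by $X_AX_A^{-1}$. If a node with label $A$ is $M$-valid and its left endpoint carries $x$, then
\begin{equation}\label{eq-UA}
xU_Ax^{-1}\leq M .
\end{equation}
Call $A$ \emph{thin} if $U_A$ has infinite index. All words of $L_A$ lead from the coset $U_A$ to one and the same coset. For thin $A$ we apply Lemma~\ref{lem-gap} to the ball of radius $n$ around $U_A$. It shows that $L_A$ contains at most $(\rho k)^n$ words of length $n$.

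\medskip\noindent
\emph{Step 3: Many periodic words avoid the thin nonterminals.}
We use a counting argument from pattern avoidance; see \cite{Ros20}. Fix $\mu$ with $\rho<\mu<1$, and choose $n_0\geq1$ such that $|N|\sum_{i\geq n_0}(\rho/\mu)^i\leq1-\mu$. A word is \emph{forbidden} if its length lies in $[n_0,2n_0]$ and it belongs to $L_A$ for a thin $A$. Let $f_n$ be the number of words of length $n$ without forbidden factors. Appending a letter to such a word can create a forbidden factor only as a suffix. So we get by induction on $n$ that
\begin{align*}
f_{n+1}&\geq kf_n-\sum_{i=n_0}^{n+1}|N|(\rho k)^if_{n+1-i}\\
&\geq kf_n-\sum_{i\geq n_0}|N|(\rho k)^i(\mu k)^{1-i}f_n\;\geq\;\mu kf_n .
\end{align*}
Let $p_n$ be the number of words $u$ of length $n$ such that no power of $u$ has a forbidden factor. The long words without forbidden factors correspond to the paths in a finite graph, whose vertices are those of length $2n_0$. Its adjacency matrix has spectral radius at least $\mu k$, and $p_n$ is the trace of the $n$-th power of this matrix. Therefore
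\[ \limsup_{n\to\infty}p_n^{1/n}\geq\mu k .\]

\medskip\noindent
\emph{Step 4: Few words are trapped.}
Call a word $u$ \emph{$r$-trapped} if there is a subgroup $U$ of index at least $2r$ such that the walk $(1,u)$ meets at most $r$ right cosets of $U$. These cosets induce a rooted labelled subgraph of the Schreier graph. For fixed $r$ there are only finitely many such graphs up to isomorphism. By Lemma~\ref{lem-gap}, the number of $r$-trapped words of length $n$ is therefore $\mathcal{O}((\rho k)^n)$. By Step~3, for every $r$ there is a non-empty word that is not $r$-trapped and whose powers have no forbidden factor.

\medskip\noindent
\emph{Step 5: Applying Proposition~\ref{prop-avoid}.}
Let $\beta$ be the number of words of length at most $n_0$. For $j=1,\ldots,8$ in turn, put $r_j=\beta s_j$ and choose a word $u_j$ as in Step~4 for $r=r_j$. Let $o_j$ be the order of $\overline{u_j}$, and let $\tau_j$ be the closed walk $(1,u_j^{o_j})$.

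Let $r$ exceed all numbers $2r_j$ and all finite indices $[G:U_A]$. The intersection of all subgroups of index at most $r$ has finite index in $G$, so it contains an element $g\neq1$. Proposition~\ref{prop-avoid} yields a subgroup $M$ with $g\notin M$ and an index $j$ with $\wid_M(\tau_j)\leq s_j$. The index of $M$ is larger than $r$. So by \eqref{eq-UA}, the label of every $M$-valid node is thin.

Consider a forest that witnesses the bound on the width. A node of length at least $n_0$ would contain a node whose length lies in $[n_0,2n_0]$. That node would span a forbidden factor of a power of $u_j$. Hence all nodes are shorter than $n_0$, and every position is within distance $n_0$ of a break point. It follows that $\tau_j$ meets at most $\beta s_j=r_j$ right cosets of $M$. So $u_j$ is $r_j$-trapped, a contradiction.
\end{proof}

\section{Future work}

The commensurated set in Theorem~\ref{thm-ends} depends on the element $a$. We have not shown that a co-context-free group has a single commensurated set $Y$ for which $\ell_Y$ is proper, as is the case for $V$ \cite{Far03}. This would give the Haagerup property for all co-context-free groups. One obstacle is that Lemma~\ref{lem-degree} bounds the number of cosets that are linked to an element, but not their distance from it. Lemma~\ref{lem-axis} provides a distance bound along a fixed cyclic subgroup, with a constant that depends on this subgroup.

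\begin{thebibliography}{99}

\bibitem{BHV08} B.~Bekka, P.~de la Harpe, and A.~Valette. \emph{Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem{BHM22} J.~Belk, J.~Hyde, and F.~Matucci. Embedding $\Q$ into a finitely presented group. \emph{Bulletin of the American Mathematical Society}, 59:561--567, 2022.

\bibitem{BBIP26} A.~Bishop, C.~Bodart, L.~Issini, and D.~Perego. Period growth and co-context-free groups. arXiv:2601.13058, 2026.

\bibitem{BBG13} C.~Bleak, H.~Bowman, A.~Gordon Lynch, G.~Graham, J.~Hughes, F.~Matucci, and E.~Sapir. Centralizers in the R.~Thompson group $V_n$. \emph{Groups, Geometry, and Dynamics}, 7(4):821--865, 2013.

\bibitem{BMN16} C.~Bleak, F.~Matucci, and M.~Neunh\"offer. Embeddings into Thompson's group $V$ and $co\mathcal{CF}$ groups. \emph{Journal of the London Mathematical Society}, 94(2):583--597, 2016.

\bibitem{BDPR26} C.~Bodart, D.~D'Angeli, D.~Perego, and E.~Rodaro. A graph-theoretical characterisation of subgroups of Thompson's group $V$. arXiv:2608.02111, 2026.

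\bibitem{BCR14} J.~Burillo, S.~Cleary, and C.~E. R\"over. Obstructions for subgroups of Thompson's group $V$. arXiv:1402.3860, 2014.

\bibitem{Cor13} Y.~Cornulier. Group actions with commensurated subsets, wallings and cubings. arXiv:1302.5982, 2013.

\bibitem{Dun85} M.~J. Dunwoody. The accessibility of finitely presented groups. \emph{Inventiones Mathematicae}, 81:449--457, 1985.

\bibitem{Far03} D.~S. Farley. Proper isometric actions of Thompson's groups on Hilbert space. \emph{International Mathematics Research Notices}, 2003(45):2409--2414, 2003.

\bibitem{FLZ22} M.~Figelius, M.~Lohrey, and G.~Zetzsche. Closure properties of knapsack semilinear groups. \emph{Journal of Algebra}, 589:437--482, 2022.

\bibitem{Fuc70} L.~Fuchs. \emph{Infinite Abelian Groups, Volume I}. Academic Press, 1970.

\bibitem{GS64} S.~Ginsburg and E.~H. Spanier. Bounded ALGOL-like languages. \emph{Transactions of the American Mathematical Society}, 113:333--368, 1964.

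\bibitem{Hag23} F.~Haglund. Isometries of CAT(0) cube complexes are semi-simple. \emph{Annales math\'ematiques du Qu\'ebec}, 47:249--261, 2023.

\bibitem{Hig74} G.~Higman. \emph{Finitely Presented Infinite Simple Groups}. Notes on Pure Mathematics 8, Australian National University, 1974.

\bibitem{HRRT05} D.~F. Holt, S.~Rees, C.~E. R\"over, and R.~M. Thomas. Groups with context-free co-word problem. \emph{Journal of the London Mathematical Society}, 71(3):643--657, 2005.

\bibitem{HSZ26} J.~Hyde, R.~Skipper, and M.~C.~B. Zaremsky. Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$. arXiv:2605.20564, 2026.

\bibitem{Jas26} H.~Jaspars. On context-free subgroups and R.~Thompson's group $V$. arXiv:2608.01168, 2026.

\bibitem{KLZ16} D.~K\"onig, M.~Lohrey, and G.~Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. In \emph{Algebra and Computer Science}, volume 677 of \emph{Contemporary Mathematics}. American Mathematical Society, 2016.

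\bibitem{LS07} J.~Lehnert and P.~Schweitzer. The co-word problem for the Higman-Thompson group is context-free. \emph{Bulletin of the London Mathematical Society}, 39(2):235--241, 2007.

\bibitem{Loh20} M.~Lohrey. Knapsack in hyperbolic groups. \emph{Journal of Algebra}, 545:390--415, 2020.

\bibitem{MS83} D.~E. Muller and P.~E. Schupp. Groups, the theory of ends, and context-free languages. \emph{Journal of Computer and System Sciences}, 26(3):295--310, 1983.

\bibitem{Ros20} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electronic Journal of Combinatorics}, 27(3):P3.43, 2020.

\bibitem{Sag95} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proceedings of the London Mathematical Society}, 71(3):585--617, 1995.

\end{thebibliography}

\end{document}
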